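\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\defs}{\stackrel{\mathrm{def}}{=}}
\newcommand{\Tam}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Codes}{\mathcal{C}}
\newcommand{\weak}{\leq_{L}}
\newcommand{\comp}{\leq_{\mathsf{comp}}}
\newcommand{\code}{\mathrm{code}_{\alpha}}
\newcommand{\perm}{\mathrm{perm}_{\alpha}}
\newcommand{\bvec}{\mathbf{b}}
\newcommand{\cvec}{\mathbf{c}}

\title{Decoding the Consecutive Lehmer Code by Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

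\begin{abstract}
Fang, M\"uhle and Novelli showed that the parabolic Tamari lattice is
isomorphic to the componentwise order on parabolic consecutive Lehmer codes.
We give a short proof of this theorem that uses nothing beyond the
definitions. A single insertion rule produces the least permutation whose code
dominates a given code, and this yields both the bijection and the comparison
of the two orders. We then deduce the isomorphism between the parabolic Tamari
lattice and the $\nu$-Tamari lattice of a bounce path.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The \defn{Lehmer code} of a permutation records, for each entry, how many
smaller entries stand to its right~\cite{Lehmer}. If the count is stopped at
the first larger entry, one obtains the consecutive variant of Bj\"orner and
Wachs~\cite[Section~9]{BW}. They showed that each fiber of this code has a
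least element in the weak order, that these least elements are the
$231$-avoiding permutations, and that they form a copy of the Tamari lattice.

M\"uhle and Williams~\cite{MW} extended $231$-avoidance to the parabolic
quotient of the symmetric group indexed by a composition $\alpha$. The weak
order on their pattern-avoiding permutations is the \defn{$\alpha$-Tamari
lattice} $\Tam_{\alpha}$. Fang, M\"uhle and Novelli~\cite{FMN} found the
matching extension of the code. They described its set of values
$\Codes_{\alpha}$ by three conditions (Definition~\ref{def:codes}) and
obtained the following theorem, in which $\comp$ is the componentwise order.

\begin{theorem}[{\cite[Theorem~1.1]{FMN}}]
\label{thm:codes}
Let $\alpha$ be a composition of $n>0$. The map $\code$ is an isomorphism from
$\Tam_{\alpha}$ to $(\Codes_{\alpha},\comp)$.
\end{theorem}

The proof in \cite[Section~3]{FMN}, which is the only one we know of, has
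three separate parts. Monotonicity of the code is derived from a study of
cover relations, carried out together with two lemmas on a projection map
from~\cite{MW}. The converse implication is proved by analyzing an extremal
inversion. Bijectivity is proved by locating the entry $1$ and deleting it, in
an induction that changes both the composition and the code.

The purpose of this article is to replace these arguments by one construction.
A code prescribes, for each position $i$, a window of later positions whose
entries must be smaller than the $i$-th entry. We go through the positions from
right to left and rank each one \emph{as low as its window permits}. The
inversions of the resulting permutation obey the recursion~\eqref{eq:key}, and
every property we need follows from it in a few lines. The composition and the
code stay fixed, cover relations do not occur, and no earlier result is used.
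In particular, the projection and the lattice property from~\cite{MW} become
consequences; see Corollary~\ref{cor:projection}.

Our construction adapts the classical way of rebuilding a permutation from its
inversion table by successive insertions~\cite[Section~5.1.1]{Knuth}. That
pattern-avoiding permutations are the least elements of the fibers is known
from \cite{BW} and, for general $\alpha$, from the end of
\cite[Section~3]{FMN}. The simplification comes from constructing the least
element first and deriving the theorem from its minimality.

The main application of Theorem~\ref{thm:codes} concerns the $\nu$-Tamari
lattices $\Tam_{\nu}$ of Pr\'eville-Ratelle and Viennot~\cite{PRV}, which are
indexed by lattice paths $\nu$ with north steps $N$ and east steps $E$. The
next result is due to Ceballos, Fang and M\"uhle, who proved it by comparing
Galois graphs.

\begin{theorem}[{\cite[Theorem~II]{CFM}}]
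\label{thm:paths}
Let $\alpha=(\alpha_{1},\ldots,\alpha_{r})$ be a composition of $n>0$, and let
$\nu_{\alpha}\defs N^{\alpha_{1}}E^{\alpha_{1}}\cdots
N^{\alpha_{r}}E^{\alpha_{r}}$. Then $\Tam_{\alpha}\cong\Tam_{\nu_{\alpha}}$.
\end{theorem}

As in \cite[Section~5]{FMN}, we deduce it by converting codes into the bracket
vectors of Ceballos, Padrol and Sarmiento~\cite{CPS}. The conversion is the one
from \cite{FMN}; we only shorten its verification. We do not revisit the
comparison with the bijection $\Theta$ in \cite[Section~6]{FMN}, which is not
needed for either theorem.

\medskip

Section~\ref{sec:basics} fixes the notation. Section~\ref{sec:codes} contains
the whole proof of Theorem~\ref{thm:codes}, and Section~\ref{sec:paths} derives
Theorem~\ref{thm:paths}.

\section{$\alpha$-permutations and the weak order}
\label{sec:basics}

From now on, $\alpha=(\alpha_{1},\ldots,\alpha_{r})$ is a fixed composition of
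$n>0$. The elements of $[n]\defs\{1,\ldots,n\}$ are called \defn{positions}.

\subsection{Regions and patterns}

Put $s_{a}\defs\alpha_{1}+\cdots+\alpha_{a}$ for $0\leq a\leq r$. The intervals
$\{s_{a-1}+1,\ldots,s_{a}\}$ with $a\in[r]$ are the \defn{regions}, and $t(i)$
denotes the last position of the region containing $i$. An
\defn{$\alpha$-permutation} is a permutation $w=w_{1}\cdots w_{n}$ of $[n]$
that increases on each region. We write $\Sym_{\alpha}$ for the set of these.

An \defn{inversion} of $w$ is a pair of positions $(i,k)$ with $i<k$ and
$w_{i}>w_{k}$. For $w\in\Sym_{\alpha}$ this forces $k>t(i)$. Following
\cite{MW}, we call an inversion $(i,k)$ a \defn{descent} if $w_{i}=w_{k}+1$. An
\defn{$(\alpha,231)$-pattern} of $w$ consists of positions $i<j<k$ in three
different regions such that $(i,k)$ is a descent and $w_{i}<w_{j}$. The
$\alpha$-permutations without such a pattern form the set $\Sym_{\alpha}(231)$.

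\subsection{The $\alpha$-Tamari lattice}

In the \defn{(left) weak order}, $u\weak v$ means that every inversion of $u$
is an inversion of $v$. The \defn{$\alpha$-Tamari lattice} is the poset
$\Tam_{\alpha}\defs\bigl(\Sym_{\alpha}(231),\weak\bigr)$. We shall not assume
that it is a lattice.

\section{The consecutive Lehmer code and its inverse}
\label{sec:codes}

\subsection{From permutations to codes}

The two definitions below come from \cite{FMN}. For an integer tuple
$\cvec=(c_{1},\ldots,c_{n})$, we call
\begin{displaymath}
  V_{i}(\cvec)\defs\{k\mid t(i)<k\leq t(i)+c_{i}\}
\end{displaymath}
the \defn{window} of the position $i$.

\begin{definition}
\label{def:codes}
The set $\Codes_{\alpha}$ consists of the integer tuples
$\cvec=(c_{1},\ldots,c_{n})$ such that, for all $i\in[n]$ and $a\in[r]$,
\begin{enumerate}
\item[(C1)] $0\leq c_{i}\leq n-t(i)$;
\item[(C2)] $c_{i}\leq c_{i+1}$ if $i$ and $i+1$ share a region;
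\item[(C3)] $s_{a}+c_{s_{a}}\leq t(i)+c_{i}$ if $s_{a}\in V_{i}(\cvec)$.
\end{enumerate}
\end{definition}

In \cite{FMN}, condition (C3) is imposed only for $a<r$. This gives the same
set, because $c_{n}=0$ by (C1).

\begin{definition}
\label{def:code}
For $w\in\Sym_{\alpha}$, the $i$-th entry of $\code(w)$ is the largest
$c\in\{0,\ldots,n-t(i)\}$ such that $w_{i}$ exceeds each of
$w_{t(i)+1},\ldots,w_{t(i)+c}$. We say that $i$ \defn{sees} $k$ in $w$ if
$k\in V_{i}\bigl(\code(w)\bigr)$.
\end{definition}

Thus, for $\cvec\in\Codes_{\alpha}$ and $v\in\Sym_{\alpha}$, we have by
definition
\begin{equation}
\label{eq:dominate}
  \cvec\comp\code(v)
  \quad\Longleftrightarrow\quad
  v_{i}>v_{j}\ \text{for all $i\in[n]$ and all $j\in V_{i}(\cvec)$}.
\end{equation}

The first two parts of the next lemma appear in \cite{FMN}. The third restates
the description of $\Sym_{\alpha}(231)$ by compressed inversion sets in
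\cite[Section~3.2]{MW}.

\begin{lemma}
\label{lem:basic}
Let $u,v\in\Sym_{\alpha}$.
\begin{enumerate}[\rm (i)]
\item We have $\code(u)\in\Codes_{\alpha}$.
\item If $u\weak v$, then $\code(u)\comp\code(v)$.
\item We have $u\in\Sym_{\alpha}(231)$ if and only if $i$ sees $k$ for every
descent $(i,k)$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cvec=\code(u)$. Condition (C1) is part of the definition. If $i$ and
$i+1$ share a region, then $u_{i}<u_{i+1}$, which gives (C2). If $i$ sees
$s_{a}$, then $u_{i}$ exceeds $u_{s_{a}}$, and hence also the $c_{s_{a}}$
entries that follow $u_{s_{a}}$. This gives (C3).

(ii) If $i$ sees $j$ in $u$, then $(i,j)$ is an inversion of $u$, and hence of
$v$. Apply~\eqref{eq:dominate}.

(iii) Let $(i,k)$ be a descent. The entries before $u_{k}$ in its region are
smaller than $u_{k}$, and so smaller than $u_{i}$. Therefore $i$ fails to see
$k$ exactly when $u_{j}>u_{i}$ for some $j$ in a region strictly between those
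of $i$ and $k$, that is, when some $(i,j,k)$ is an $(\alpha,231)$-pattern.
\end{proof}

\subsection{From codes to permutations}

\begin{construction}
\label{constr:insertion}
Let $\cvec\in\Codes_{\alpha}$. Starting from the empty list, insert the
positions $i=n,n-1,\ldots,1$ in turn, by the following rule:
\begin{quote}
place $i$ immediately after the member of $V_{i}(\cvec)$ that comes last in
the list, or at the front if $V_{i}(\cvec)$ is empty.
\end{quote}
This makes sense because $V_{i}(\cvec)\subseteq\{i+1,\ldots,n\}$. Let $w_{i}$
be the rank of $i$ in the final list, counted from the front, and put
$\perm(\cvec)\defs w_{1}\cdots w_{n}$.
\end{construction}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l}
$i$ & $c_{i}$ & $V_{i}(\cvec)$ & list after inserting $i$\\
\hline\hline
$8$ & $0$ & $\emptyset$ & $\mathbf{8}$\\
\hline
$7$ & $1$ & $\{8\}$ & $8\;\mathbf{7}$\\
$6$ & $1$ & $\{8\}$ & $8\;\mathbf{6}\;7$\\
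\hline
$5$ & $3$ & $\{6,7,8\}$ & $8\;6\;7\;\mathbf{5}$\\
$4$ & $1$ & $\{6\}$ & $8\;6\;\mathbf{4}\;7\;5$\\
$3$ & $0$ & $\emptyset$ & $\mathbf{3}\;8\;6\;4\;7\;5$\\
\hline
$2$ & $6$ & $\{3,\ldots,8\}$ & $3\;8\;6\;4\;7\;5\;\mathbf{2}$\\
$1$ & $2$ & $\{3,4\}$ & $3\;8\;6\;4\;\mathbf{1}\;7\;5\;2$\\
\end{tabular}
\medskip
\caption{The insertion for $\alpha=(2,3,2,1)$ and the code
$\cvec=(2,6,0,1,3,1,1,0)$, an example taken from \cite{FMN}. The result is
$\perm(\cvec)=58\,|\,147\,|\,36\,|\,2$.}
\label{tab:example}
\end{table}

Table~\ref{tab:example} shows an example. When $i$ is inserted, every $k>i$ is
already in the list, and later insertions do not change the relative order of
the positions present. Hence $w=\perm(\cvec)$ satisfies, for all $i<k$,
\begin{equation}
\label{eq:key}
  w_{i}>w_{k}
  \quad\Longleftrightarrow\quad
  w_{j}\geq w_{k}\ \text{for some $j\in V_{i}(\cvec)$}.
\end{equation}
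In particular,
\begin{equation}
\label{eq:window}
  w_{i}>w_{j}\quad\text{for all $j\in V_{i}(\cvec)$}.
\end{equation}

\begin{proposition}
\label{prop:decode}
Let $\cvec\in\Codes_{\alpha}$ and $w=\perm(\cvec)$.
\begin{enumerate}[\rm (i)]
\item We have $w\in\Sym_{\alpha}$ and $\code(w)=\cvec$.
\item If $v\in\Sym_{\alpha}$ and $\cvec\comp\code(v)$, then $w\weak v$.
\item The permutation $w$ is the unique element of $\Sym_{\alpha}(231)$ with
code $\cvec$.
\end{enumerate}
\end{proposition}

\begin{proof}
We abbreviate $V_{i}=V_{i}(\cvec)$.

(i) If $i$ and $i+1$ share a region, then $V_{i}\subseteq V_{i+1}$ by (C2). So
$w_{j}<w_{i+1}$ for all $j\in V_{i}$ by \eqref{eq:window}, and $w_{i}<w_{i+1}$
by \eqref{eq:key}. Thus $w\in\Sym_{\alpha}$.

Put $p_{i}\defs t(i)+c_{i}+1$. In view of \eqref{eq:window}, it remains to
show that $w_{i}<w_{p_{i}}$ whenever $p_{i}\leq n$. We use descending induction
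on $i$. Let $w_{j}$ be the largest entry with $t(i)<j\leq p_{i}$. Suppose that
$j<p_{i}$. Then $j\in V_{i}$ and $w_{j}>w_{j+1}$, so $j$ is the last position
of a region. Now (C3) gives $p_{j}\leq p_{i}$, and the induction hypothesis
gives $w_{j}<w_{p_{j}}$, against the choice of $j$. Hence $j=p_{i}$, and
\eqref{eq:key} yields $w_{i}<w_{p_{i}}$.

(ii) Let $(i,k)$ be an inversion of $w$, so that $k>t(i)$. We show that
$v_{i}>v_{k}$ by descending induction on $i$. If $k\in V_{i}$, this is
\eqref{eq:dominate}. Otherwise $k$ lies to the right of $V_{i}$, and
\eqref{eq:key} provides $j\in V_{i}$ such that $(j,k)$ is an inversion of $w$.
Then $v_{i}>v_{j}$ by \eqref{eq:dominate}, and $v_{j}>v_{k}$ by induction.

(iii) Let $(i,k)$ be a descent of $w$. By \eqref{eq:key} and
\eqref{eq:window}, some $j\in V_{i}$ satisfies $w_{k}\leq w_{j}<w_{i}=w_{k}+1$.
Then $k=j\in V_{i}$, so $i$ sees $k$ by (i). Hence $w\in\Sym_{\alpha}(231)$ by
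Lemma~\ref{lem:basic}(iii).

Now let $u\in\Sym_{\alpha}(231)$ have code $\cvec$, and consider positions
$i,k$ with $u_{i}=u_{k}+1$. If $i<k$, then $k\in V_{i}$ by
Lemma~\ref{lem:basic}(iii), so $w_{i}>w_{k}$ by \eqref{eq:window}. If $i>k$,
then $(k,i)$ is not an inversion of $u$. Since $w\weak u$ by (ii), we get
$w_{i}>w_{k}$ again. Therefore $w$ increases along the positions
$u^{-1}(1),\ldots,u^{-1}(n)$, which means that $w=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
By Lemma~\ref{lem:basic}, $\code$ is an order-preserving map from
$\Tam_{\alpha}$ to $(\Codes_{\alpha},\comp)$. By
Proposition~\ref{prop:decode}(iii), it is a bijection with inverse $\perm$. If
$u,v\in\Sym_{\alpha}(231)$ satisfy $\code(u)\comp\code(v)$, then
$u=\perm\bigl(\code(u)\bigr)\weak v$ by Proposition~\ref{prop:decode}(ii).
\end{proof}

Two results of \cite[Section~3]{MW} now follow at once. The argument for the
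second one goes back to Huang and Tamari~\cite{HT}.

\begin{corollary}
\label{cor:projection}
For $v\in\Sym_{\alpha}$, the permutation $\perm\bigl(\code(v)\bigr)$ is the
greatest element of $\Sym_{\alpha}(231)$ weakly below $v$. Moreover,
$\Tam_{\alpha}$ is a lattice.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:decode}, $w=\perm\bigl(\code(v)\bigr)$ lies in
$\Sym_{\alpha}(231)$ and satisfies $w\weak v$. If $u\in\Sym_{\alpha}(231)$ and
$u\weak v$, then $\code(u)\comp\code(v)=\code(w)$, so $u\weak w$ by
Theorem~\ref{thm:codes}. Finally, (C1)--(C3) are preserved by componentwise
minima, and the finite poset $\Codes_{\alpha}$ has the greatest element given
by $c_{i}=n-t(i)$. It is therefore a lattice.
\end{proof}

\section{From $\alpha$-Tamari lattices to $\nu$-Tamari lattices}
\label{sec:paths}

\subsection{Bracket vectors}

Let $\nu$ be a path of unit north and east steps that starts at the origin and
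ends at height $n$. The elements of $\Tam_{\nu}$ are the paths of this kind
that have the same endpoints as $\nu$ and lie weakly above it. The
\defn{horizontal distance} of a lattice point on such a path is the largest
number of east steps one can take from it without crossing $\nu$. The order of
$\Tam_{\nu}$ is generated by the following upward move: choose a point $P$
preceded by an east step and followed by a north step, and exchange that east
step with the subpath from $P$ to the next point of the same horizontal
distance~\cite{PRV}.

Write $h(Q)$ for the height of a lattice point $Q$ of $\nu$, and call $Q$
\defn{fixed} if it is the last point of $\nu$ at its height. A
\defn{$\nu$-bracket vector} assigns an integer $\bvec(Q)$ to each lattice point
$Q$ of $\nu$, in such a way that
\begin{enumerate}
\item[(B1)] $\bvec(Q)=h(Q)$ if $Q$ is fixed;
\item[(B2)] $h(Q)\leq\bvec(Q)\leq n$;
\item[(B3)] $\bvec(Q')\leq\bvec(Q)$ if $Q'$ comes after $Q$ on $\nu$ and
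$h(Q')\leq\bvec(Q)$.
\end{enumerate}
The next theorem is the only result that we use without proof. It plays the
same role in \cite{FMN}.

\begin{theorem}[{\cite[Theorem~21]{CPS}}]
\label{thm:bracket}
The $\nu$-bracket vectors, ordered componentwise, form a poset isomorphic to
$\Tam_{\nu}$.
\end{theorem}

\subsection{Codes as bracket vectors}

The points of $\nu_{\alpha}$ that are not fixed are the starting points of its
east steps, and $\alpha_{a}$ of them lie at height $s_{a}$ for each $a\in[r]$.
We name those at height $s_{a}$, \emph{from right to left},
$Q_{s_{a-1}+1},\ldots,Q_{s_{a}}$. Thus $h(Q_{i})=t(i)$ for all $i\in[n]$.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The formula
\begin{displaymath}
  \bvec(Q_{i})=t(i)+c_{i}\qquad(i\in[n])
\end{displaymath}
defines a bijection between integer tuples $\cvec$ of length $n$ and
assignments $\bvec$ satisfying (B1). It respects the componentwise orders in
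both directions. By Theorems~\ref{thm:codes} and~\ref{thm:bracket}, it suffices
to check that it matches $\Codes_{\alpha}$ with the set of
$\nu_{\alpha}$-bracket vectors.

Condition (B2) is equivalent to (C1), and we assume that both hold. Condition
(B3) is vacuous if $Q$ is fixed, since all later points are higher. It is
automatic if $Q'$ is fixed, since then $\bvec(Q')=h(Q')$. So let $Q=Q_{i}$ and
$Q'=Q_{j}$, with $Q_{j}$ after $Q_{i}$. There are two kinds of such pairs.
\begin{itemize}
\item If $t(i)=t(j)$ and $j<i$, then $h(Q_{j})\leq\bvec(Q_{i})$ by (B2), and
(B3) says that $c_{j}\leq c_{i}$. Together, these conditions are equivalent to
(C2).
\item If $t(i)<t(j)$, then (B3) says that $t(j)+c_{j}\leq t(i)+c_{i}$ whenever
$t(j)\in V_{i}(\cvec)$. Given (C2), it is enough to require this when $j$ is
the last position of its region, and that is (C3).\qedhere
\end{itemize}
\end{proof}

\end{document}
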